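\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\alg}{\mathrm{ALG}}
\newcommand{\poly}{\mathrm{poly}}

\title{A Short Proof of the PTAS for Prophet Secretary\\ Against the Online Optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

In the prophet secretary problem, independent values with known distributions
are offered in uniformly random order, and at most one can be accepted.
D\"utting, Gergatsouli, Rezvan, Teng and Tsigonias-Dimitriadis proved that the
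reward of the best online strategy admits a polynomial time approximation
scheme (PTAS). We give a short, self-contained proof of their theorem. The
algorithm sorts the variables into a constant number of groups, replaces each
distribution by the \emph{average} of its group, and solves the new instance
exactly. The analysis consists of one variance bound and one Riemann sum. The
scheme is deterministic, handles arbitrary distributions directly, and returns
both a near-optimal value and a near-optimal strategy within the original
running time bounds.

\section{Introduction}

In a prophet inequality problem, a gambler inspects independent random values
one at a time and may keep only one of them. A rejected value is lost for good.
If the arrival order is known, backward induction yields an optimal strategy in
polynomial time, and this strategy earns at least half of the expected
maximum~\cite{KS77,SC84}.

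The prophet secretary problem~\cite{EHLM15} is the version with a uniformly
random order. Backward induction now runs over all $2^n$ sets of variables that
may remain, and computing an optimal strategy is \#P-hard~\cite{TY26}. It is
therefore natural to ask how close an efficient algorithm can come to the
\emph{online optimal}, the reward of the best strategy with unlimited
computation.

D\"utting et al.~\cite{DGRTT23} answered this question with a PTAS. Their proof
first develops a quasi-polynomial scheme. It then cuts the arrival sequence into
blocks, separately for every support value, and passes through a chain of
auxiliary games in which unlikely realizations are ``frontloaded'' to the start
of their block. One more game reduces general distributions to binary ones. In
this note we obtain the same theorem from a single comparison between two
ordinary prophet secretary instances.

\subsection{Our Contribution \& Techniques}

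\begin{theorem}[PTAS, informal]
A $(1-\eps)$-approximation of the online optimal reward, and a strategy that
earns it, can be computed deterministically in time $n^{f(\eps)}$.
\end{theorem}

As in~\cite{DGRTT23}, we use the fact that an instance with constantly many
distinct distributions is easy: the dynamic program only has to count the
remaining variables of each kind. Values can be rounded to a grid of constant
size. The difficulty lies in the probabilities. Rounding them multiplicatively
leaves about $\log n$ possibilities. Rounding them down additively erases an
instance in which every variable equals $1$ with probability $1/n$.

\smallskip\noindent\textbf{First step: averaging.}
We use additive rounding, to precision $\delta$, only to decide which variables
share a group. Each variable then receives the average distribution of its
group, so no probability mass is lost. Given how many members of a group remain,
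they form a uniform sample of the group. Hence, if the averaged instance has
remaining mass $\mu$ on a value, the true remaining mass has mean $\mu$ and
standard deviation at most $\sqrt{\delta\mu}$.

\smallskip\noindent\textbf{Second step: summing the errors.}
When $k$ variables remain, this fluctuation enters the dynamic program with
weight $1/k$. It is also multiplied by the amount by which the value exceeds the
current threshold. That amount decays like $e^{-\mu}$, because the gambler can
wait for the same value to appear later. Up to scaling, the errors over all
steps form a lower Riemann sum for
\[
\int_0^\infty \sqrt{\delta\mu}\;e^{-\mu}\,\frac{d\mu}{\mu}=\sqrt{\pi\delta},
\]
which does not depend on $n$.

\smallskip
The argument treats small and large probabilities alike, and binary and general
distributions alike. It needs no blocks, auxiliary games or couplings of
decision trees.

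\subsection{Related Work}

\noindent\textbf{Prophet secretary against the online optimal.}
The theorem proved here is due to D\"utting et al.~\cite{DGRTT23}, and we keep
several of their ingredients: the dynamic program on group counts, the
normalization and rounding of values, and the treatment of very high values
through their expectation. They also apply a second-moment bound to sampling
without replacement, and they observe that a value can be skipped while much of
its mass is still to come. Claim~\ref{cl:decay} is a smooth form of that
observation. What we add is the averaged instance and its analysis through
residuals.

A second route was found by AmaniHamedani et al.~\cite{AAIKS26}. Their scheme
for Bayesian optimal stopping extends the PTAS to conditionally exchangeable
observations, given suitable oracles. It alternately improves a strategy and a
dual martingale, and estimates the martingales by nested, importance-weighted
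Monte Carlo sampling. It is related to the additive scheme of Goldberg and
Chen~\cite{GC18}. The scheme of~\cite{AAIKS26} is more general than ours and has
a smaller exponent, $O(1/\eps)$, but it is randomized. Ours solves one dynamic
program and draws no samples.

\smallskip\noindent\textbf{Small variables and aggregation.}
Liu et al.~\cite{LPPSS21} and Cristi and Ziliotto~\cite{CZ23} show that, against
the prophet, variables that are rarely nonzero can be handled much like i.i.d.\
ones. Rounded probability vectors serve as ``signatures'' in the work of Li and
Yuan~\cite{LY13}. Averaging over aggregated states and bounding errors by
Bellman residuals are standard in approximate dynamic programming (see,
e.g.,~\cite{Ber18}). Lemma~\ref{lem:residual} is a bound of this kind.

\paragraph{Organization.}
Section~\ref{sec:prelims} sets up the dynamic program and three elementary
tools. Section~\ref{sec:ptas} gives the algorithm and its analysis. Two standard
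facts are proved in Appendix~\ref{apn:prelims}.

\section{Preliminaries}\label{sec:prelims}

An instance $X=(X_1,\dots,X_n)$ consists of $n\ge2$ independent non-negative
random variables with finite means. They arrive in uniformly random order, and
each arrival reveals its index and its value. Write $S-i$ for $S\setminus\{i\}$.
The optimal reward when the set $S\subseteq[n]$ remains is given by
$V_X(\emptyset)=0$ and
\begin{equation}\label{eq:DP}
V_X(S)=\frac1{|S|}\sum_{i\in S}\E\max\bigl(X_i,\,V_X(S-i)\bigr).
\end{equation}
The online optimal is $\opt(X)=V_X([n])$.

We let $S_k$ be the set of the last $k$ indices in the random order, whether or
not the gambler stops earlier. Thus $S_k$ is a uniform $k$-subset of $[n]$, and
$S_{k-1}$ arises from $S_k$ by deleting a uniform element.

The distributions may be discrete or continuous. We access them only by querying
$\Pr[X_i\ge x]$ and $\E(X_i-x)^+$. Running time counts these queries and
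arithmetic operations; bit complexity is discussed at the end of
Section~\ref{sec:ptas}.

\subsection{From approximate values to a strategy}

A function that nearly satisfies~\eqref{eq:DP}, on average over the sets $S_k$,
gives both a good estimate and good thresholds.

\begin{lemma}\label{lem:residual}
Let $Z$ be an instance and let $W:2^{[n]}\to\mathbb R$ satisfy $W(\emptyset)=0$.
For nonempty $S$, define the \emph{residual}
\[
R(S)=\frac1{|S|}\sum_{i\in S}\E\max\bigl(Z_i,\,W(S-i)\bigr)-W(S).
\]
Let $\alg(Z)$ be the expected reward of the strategy that accepts $i$ exactly
when $Z_i\ge W(S-i)$, where $S-i$ is the set still to come. Then $\opt(Z)$ and
$\alg(Z)$ are both within $\sum_{k=1}^n\E|R(S_k)|$ of $W([n])$.
\end{lemma}

\begin{proof}
Let $U(S)$ be the expected reward of either the optimal strategy or the stated
one when $S$ remains. If $i\in S$ arrives next, the reward in the two cases is
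\[
\E\max\bigl(Z_i,U(S-i)\bigr)
\qquad\text{or}\qquad
\E\bigl[Z_i\mathbf 1_{Z_i\ge W(S-i)}+U(S-i)\mathbf 1_{Z_i<W(S-i)}\bigr].
\]
Each differs from $\E\max(Z_i,W(S-i))$ by at most $|U(S-i)-W(S-i)|$. Hence
\[
|U(S)-W(S)|\le|R(S)|+\frac1{|S|}\sum_{i\in S}|U(S-i)-W(S-i)|.
\]
Put $S=S_k$ and take expectations. The last term becomes
$\E|U(S_{k-1})-W(S_{k-1})|$, so summing over $k$ proves the lemma.
\end{proof}

\subsection{Two standard facts}

The first fact is the threshold argument of Samuel-Cahn~\cite{SC84}. The second
bounds the variance of sampling without replacement.

\begin{fact}\label{fact:threshold}
Let $G(x)=\sum_i\E(X_i-x)^+$. Then $\opt(X)\ge\min(x,G(x))$ for all $x\ge0$.
\end{fact}

\begin{fact}\label{fact:sampling}
Let $(p_i)_{i\in C}$ be non-negative numbers with average $q$ that lie in an
interval of length $\delta$. If $T$ is a uniform $m$-subset of $C$, then
$\sum_{i\in T}(p_i-q)$ has mean zero and variance at most $\delta mq$.
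\end{fact}

\section{PTAS}\label{sec:ptas}

We now prove the main theorem of~\cite{DGRTT23} (Theorem~4.1 there), together
with the accompanying guarantee for strategies.

\begin{theorem}[PTAS]\label{thm:main}
There is a deterministic algorithm that, given an instance $X$ and
$\eps\in(0,1/2]$, computes a number in $[(1-\eps)\opt(X),\opt(X)]$ and a
strategy with expected reward at least $(1-\eps)\opt(X)$. It runs in time
$n^{(1/\eps)^{O(1/\eps)}}$. If every variable has support size at most $c$, it
runs in time $n^{(1/\eps)^{O(c)}}$. In particular, the time is
$n^{\poly(1/\eps)}$ for two-point distributions.
\end{theorem}

Throughout, $K=\lceil44/\eps\rceil$ and $\delta=K^{-4}$.

\subsection{The algorithm}

\noindent\textbf{Preprocessing.}
Assume $G(0)>0$, since otherwise every variable is zero. Start from
$\theta=G(0)$ and halve $\theta$ as long as $G(\theta/2)\le\theta/2$. This takes
$O(\log n)$ steps, because $G(x)\ge G(0)-nx$. At the end, $G(\theta)\le\theta$
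and $G(\theta/2)>\theta/2$. Rescale all values so that $\theta=K/2$. By
Fact~\ref{fact:threshold},
\begin{equation}\label{eq:scale}
G(K/2)\le K/2\qquad\text{and}\qquad\opt(X)\ge K/4 .
\end{equation}

\smallskip\noindent\textbf{Discretization.}
Let $Z_i=\lfloor X_i\rfloor$ if $X_i<K$, and $Z_i=X_i$ otherwise. Since
$X_i\le Z_i+1$, induction on~\eqref{eq:DP} gives $\opt(X)\le\opt(Z)+1$. We
describe $Z_i$ by $K+1$ numbers $p_{ij}\in[0,1]$, each paired with a function
$a_j$:
\begin{align*}
p_{ij}&=\Pr[\min(Z_i,K)=j], & a_j(w)&=(j-w)^+ &&\text{for } 1\le j\le K,\\
p_{ij}&=\E(X_i-K)^+/K,      & a_j(w)&=K       &&\text{for } j=K+1.
\end{align*}
For $0\le w\le K$ we have $(Z_i-w)^+=(\min(Z_i,K)-w)^++(X_i-K)^+$, and so
\begin{equation}\label{eq:linear}
\E\max(Z_i,w)=w+\sum_{j=1}^{K+1}p_{ij}\,a_j(w).
\end{equation}

\smallskip\noindent\textbf{Averaging.}
Put two indices in the same \emph{group} if they have the same signature
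$(\lfloor p_{ij}/\delta\rfloor)_{j=1}^{K+1}$. Define a new instance $Y$ of
independent variables: for $i$ in group $C$, the law of $Y_i$ is the uniform
mixture of the laws of $Z_l$, $l\in C$. Write
$q_{ij}=q_{Cj}=\frac1{|C|}\sum_{l\in C}p_{lj}$ and let $W=V_Y$.

Averaging preserves sums of expectations, so~\eqref{eq:scale} gives, for
every $S$,
\[
0\le W(S)\le\E\max_iY_i\le\frac K2+\sum_i\E\Bigl(Y_i-\frac K2\Bigr)^+
\le\frac K2+G(K/2)\le K .
\]
We may therefore use~\eqref{eq:linear}, averaged over each group, in the
dynamic program for $Y$:
\begin{equation}\label{eq:W}
W(S)=\frac1{|S|}\sum_{i\in S}\Bigl(W(S-i)+\sum_{j=1}^{K+1}q_{ij}\,a_j\bigl(W(S-i)\bigr)\Bigr).
\end{equation}
The variables $Y_i$ in a group are identically distributed. Hence $W(S)$ depends
only on the \emph{counts} $m_C=|S\cap C|$.

\smallskip\noindent\textbf{Output.}
Tabulate $W$ over all count vectors using~\eqref{eq:W}. Return the number
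$W([n])-5$, in the rescaled units, and the strategy that accepts $i$ exactly
when $Z_i\ge W(S-i)$.

\subsection{Bounding the residuals}

Let $R$ be the residual of $W$ with respect to the instance $Z$.
By~\eqref{eq:linear} and~\eqref{eq:W},
\begin{equation}\label{eq:R}
R(S)=\frac1{|S|}\sum_{j=1}^{K+1}D_j(S),
\qquad\text{where}\quad
D_j(S)=\sum_{i\in S}(p_{ij}-q_{ij})\,a_j\bigl(W(S-i)\bigr).
\end{equation}
Let $\mu_j(S)=\sum_{i\in S}q_{ij}$ be the mass that remains in coordinate $j$.
We first show that a coordinate with much remaining mass has little weight.

\begin{claim}\label{cl:decay}
For all $i\in S$ and $1\le j\le K+1$, we have $a_j(W(S-i))\le Ke^{1-\mu_j(S)}$.
\end{claim}

\begin{proof}
Let $j\le K$. In the instance $Y$, the gambler can accept the first value that
is at least $j$. Since $\Pr[Y_l\ge j]\ge q_{lj}$ and $q_{ij}\le1$,
\[
j-W(S-i)\le j\prod_{l\in S-i}(1-q_{lj})\le Ke^{-\mu_j(S-i)}\le Ke^{1-\mu_j(S)} .
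\]
For $j=K+1$ we have $a_j=K$, and $\mu_j(S)\le G(K)/K\le1$ by~\eqref{eq:scale}.
\end{proof}

\begin{lemma}\label{lem:sum}
$\sum_{k=1}^n\E|R(S_k)|\le5$.
\end{lemma}

\begin{proof}
Fix a coordinate $j$ and abbreviate $\mu_k=\mu_j(S_k)$, so that
$0=\mu_0\le\mu_1\le\dots\le\mu_n$.

\medskip\noindent\emph{One step.}
Condition on the counts $(m_C)$ of $S_k$. The sets $S_k\cap C$ are then
independent uniform $m_C$-subsets of their groups. The counts determine
$\mu_k=\sum_Cm_Cq_{Cj}$. They also determine the threshold $W(S_k-i)$, which
takes one value $w_C$ for all $i\in S_k\cap C$. Summing over the groups with
$m_C>0$,
\[
D_j(S_k)=\sum_C a_j(w_C)\sum_{i\in S_k\cap C}(p_{ij}-q_{Cj}).
\]
Within a group, the numbers $p_{ij}$ lie in an interval of length $\delta$. By
Fact~\ref{fact:sampling}, the inner sums are independent with mean zero and
variance at most $\delta m_Cq_{Cj}$. By Claim~\ref{cl:decay}, the conditional
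second moment of $D_j(S_k)$ is thus at most $(Ke^{1-\mu_k})^2\,\delta\mu_k$.
Taking the square root and then averaging over the counts gives
\begin{equation}\label{eq:step}
\E|D_j(S_k)|\le eK\sqrt\delta\;\E\bigl[\sqrt{\mu_k}\,e^{-\mu_k}\bigr].
\end{equation}

\medskip\noindent\emph{All steps.}
Let $\phi(x)=e^{-x}/\sqrt x$, and read $0\cdot\phi(0)$ as $0$. Since $S_{k-1}$
is $S_k$ minus a uniform element, $\E[\mu_k-\mu_{k-1}\mid S_k]=\mu_k/k$. As
$\phi$ is decreasing,
\begin{equation}\label{eq:riemann}
\sum_{k=1}^n\frac1k\,\E\bigl[\sqrt{\mu_k}\,e^{-\mu_k}\bigr]
=\E\sum_{k=1}^n(\mu_k-\mu_{k-1})\,\phi(\mu_k)
\le\int_0^\infty\phi(x)\,dx=\sqrt\pi .
\end{equation}
Now combine~\eqref{eq:R}, \eqref{eq:step} and~\eqref{eq:riemann} over the $K+1$
coordinates. With $\delta=K^{-4}$ and $K\ge44$,
\[
\sum_{k=1}^n\E|R(S_k)|\le(K+1)\,eK\sqrt{\pi\delta}
=e\sqrt\pi\,\Bigl(1+\frac1K\Bigr)<5.\qedhere
\]
\end{proof}

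\subsection{Proof of Theorem~\ref{thm:main}}

\noindent\emph{Bounding the error:}
Let $\alg$ be the expected reward of the returned strategy on the true values.
Because $X_i\ge Z_i$, we have $\alg\ge\alg(Z)$. Lemmas~\ref{lem:residual}
and~\ref{lem:sum} give
\[
\opt(X)\ \ge\ \alg\ \ge\ W([n])-5\ \ge\ \opt(Z)-10\ \ge\ \opt(X)-11 .
\]
By~\eqref{eq:scale}, $11\le\eps K/4\le\eps\,\opt(X)$. This proves the guarantee
for both the number and the strategy.

\medskip\noindent\emph{Counting the groups:}
Each entry of a signature lies in $\{0,\dots,K^4\}$. The number $g$ of groups is
therefore at most $(K^4+1)^{K+1}=(1/\eps)^{O(1/\eps)}$. If every variable has
support size at most $c$, then at most $c$ of the first $K$ entries are nonzero,
and $g\le(K^5+1)^c(K^4+1)=(1/\eps)^{O(c)}$.

Forming the groups takes time $\poly(n,K)$. The table has at most $(n+1)^g$
entries, and each costs $O(gK)$ operations once the terms of~\eqref{eq:W} are
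collected by group. The strategy then needs one table lookup per arrival. The
stated running times follow. \qed

\begin{remark}
For distributions given as explicit lists of rationals, the scheme is also
polynomial in the bit model. The numbers $q_{ij}$ have a common denominator $Q$
of polynomial length. By induction on~\eqref{eq:W}, each $W(S)\in[0,K]$ is an
integer multiple of $1/(|S|!\,Q^{|S|})$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AAIKS26}
A.~AmaniHamedani, A.~Aouad, S.~I\c{s}{\i}k, T.~Kesselheim, and A.~Saberi.
Bayesian optimal stopping: Invincible prophets and achievable philosophers.
arXiv:2611.26829, 2026.

\bibitem{Ber18}
D.~P. Bertsekas.
Feature-based aggregation and deep reinforcement learning: A survey and some new
implementations. arXiv:1804.04577, 2018.

\bibitem{CZ23}
A.~Cristi and B.~Ziliotto.
Prophet inequalities require only a constant number of samples.
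arXiv:2311.09141, 2023.

\bibitem{DGRTT23}
P.~D\"utting, E.~Gergatsouli, R.~Rezvan, Y.~Teng, and A.~Tsigonias-Dimitriadis.
Prophet secretary against the online optimal.
In \emph{EC}, 2023. arXiv:2305.11144.

\bibitem{EHLM15}
H.~Esfandiari, M.~Hajiaghayi, V.~Liaghat, and M.~Monemizadeh.
Prophet secretary. In \emph{ESA}, 2015. arXiv:1507.01155.

\bibitem{GC18}
D.~A. Goldberg and Y.~Chen.
Polynomial time algorithm for optimal stopping with fixed accuracy.
arXiv:1807.02227, 2018.

\bibitem{KS77}
U.~Krengel and L.~Sucheston.
Semiamarts and finite values.
\emph{Bulletin of the American Mathematical Society}, 83(4):745--747, 1977.

\bibitem{LY13}
J.~Li and W.~Yuan.
Stochastic combinatorial optimization via Poisson approximation.
In \emph{STOC}, 2013. arXiv:1211.1149.

\bibitem{LPPSS21}
A.~Liu, R.~Paes Leme, M.~P\'al, J.~Schneider, and B.~Sivan.
Variable decomposition for prophet inequalities and optimal ordering.
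In \emph{EC}, 2021. arXiv:2004.10163.

\bibitem{SC84}
E.~Samuel-Cahn.
Comparison of threshold stop rules and maximum for independent nonnegative
random variables. \emph{Annals of Probability}, 12(4):1213--1216, 1984.

\bibitem{TY26}
Y.~Teng and Z.~Yang.
Computational hardness of online stochastic matching. arXiv:2611.23157, 2026.

\end{thebibliography}

\appendix
\section{Proofs from Section~\ref{sec:prelims}}\label{apn:prelims}

\begin{proof}[Proof of Fact~\ref{fact:threshold}]
Accept the first value that is at least $x$, and let $\rho=\Pr[\max_iX_i<x]$. In
any fixed order, variable $i$ is reached with probability at least $\rho$,
independently of $X_i$. Splitting the reward into $x$ and the excess over $x$
shows that its expectation is at least $(1-\rho)x+\rho\,G(x)\ge\min(x,G(x))$.
\end{proof}

\begin{proof}[Proof of Fact~\ref{fact:sampling}]
Put $z_i=p_i-q$. Since $\sum_{i\in C}z_i=0$, the mean is zero and
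$\sum_{i\ne l}z_iz_l=-\sum_iz_i^2$. Each index lies in $T$ with probability
$m/|C|$, and each pair of distinct indices does so with the same probability
$\beta\ge0$. The variance is therefore $(m/|C|-\beta)\sum_iz_i^2$. With
$b=\min_ip_i\ge0$,
\[
\sum_iz_i^2\le\sum_i(p_i-b)^2\le\delta\sum_ip_i=\delta|C|q ,
\]
where the first inequality holds because the average minimizes the sum of
squared deviations. So the variance is at most $\delta mq$.
\end{proof}

\end{document}
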